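# Exact dispersive coupling of $t\bar t$ and $\gamma\gamma$ to a strongly interacting Electroweak Symmetry Breaking Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form the dispersion relations that couple $\gamma\gamma$ and $t\bar t$ to strongly interacting $V_LV_L$ and $hh$ states. The input is that of the unitarized Higgs Effective Field Theory within the Equivalence Theorem: two-body unitarity and the one-loop left cut. We obtain every solution of the coupled-channel N/D problem, together with its Omnès matrix, in terms of one dilogarithm. The production amplitudes obey Watson's theorem, match the NLO results and are free of the spurious left cut generated by the Inverse Amplitude Method. Under a positivity condition on the NLO couplings, an explicit family has no first-sheet poles in a disc, which covers $|s|\le(4\pi v)^2$ for a wide range of Higgs couplings. In the Higgsless limit, the $t\bar t$ amplitude reproduces the known leading logarithms through three loops.

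## 1 Introduction

If the couplings of the 125 GeV boson differ from their Standard Model values, the Electroweak Symmetry Breaking Sector (EWSBS) generically becomes strongly interacting in the TeV region. There the Equivalence Theorem replaces longitudinal gauge bosons by massless Goldstone bosons $\omega^i$. The amplitudes of the Higgs Effective Field Theory (HEFT) then grow with $s$ and must be unitarized.

Delgado [1], building on Refs. [2–5], coupled this sector to $\gamma\gamma$ and $t\bar t$. For one strong channel, his Inverse Amplitude Method (IAM) prescription is

$$
\tilde P=P^{(0)}\,\frac{\tilde A^{\rm IAM}}{A^{(0)}}=\frac{P^{(0)}}{1-A^{(1)}/A^{(0)}} .\tag{1}
$$

This has the phase required by Watson's theorem. However, it inherits the left cut of the elastic wave, which the $t\bar t$ amplitude does not have, and it does not reproduce the one-loop $t\bar t$ result. The variant $Q^{(0)}+Q^{(1)}\tilde A^{\rm IAM}/A^{(0)}$ [3,7] matches at one loop, but the spurious cut returns at the next order. The N/D amplitudes of Refs. [2,4] solve their integral equations only to one iteration. Later work has added masses and transverse modes while keeping the IAM [6]; see Ref. [7] for reviews.

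Here we solve the underlying N/D [8] and Muskhelishvili–Omnès [9] problems exactly, for any number of coupled channels. Theorem 1 gives all solutions, and Theorem 2 selects a family without first-sheet poles in the domain of the HEFT. To our knowledge, no closed-form solution was known. "Exact" refers to the dispersive problem of Sec. 3. As in Refs. [1–4], multiparticle states and left cuts beyond one loop are omitted.

Two ideas are borrowed. Separating a long-range solution from a meromorphic remainder is the principle of the modified effective-range expansion [10], recently extended to coupled channels and currents [11]. The long-range part usually has to be found from integral equations, as in the exact N/D method [12]. For massless particles, we find that it obeys a difference equation of the type studied by Faddeev and Takhtajan [13]. Our solution cancels branch points between two WKB-like terms, a mechanism used by Mariño and Zakany for mirror curves [14].

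## 2 The Electroweak Chiral Lagrangian

We use the Lagrangian of Ref. [1],

$$
\mathcal L=\frac{v^2}{4}\mathcal F\,{\rm Tr}\big[(D_\mu U)^\dagger D^\mu U\big]+\frac12\partial_\mu h\,\partial^\mu h-M_t\,\mathcal G\sqrt{1-\frac{\omega^2}{v^2}}\;\bar tt+\dots+\mathcal L_4 ,\tag{2}
$$

with $\mathcal F=1+2ah/v+bh^2/v^2+\dots$ and $\mathcal G=1+c_1h/v+c_2h^2/v^2+\dots$. The NLO Lagrangian $\mathcal L_4$ contains the strong couplings $a_4,a_5,d,e,g$, the photon couplings $a_1,a_2,a_3,c_\gamma$ and the top couplings $g_t,g_t'$. We abbreviate

$$
x=1-a^2,\qquad y=a^2-b .
$$

All bosons are massless, and we work to first order in $\alpha$ and $M_t$. At this order a single insertion of a local operator creates the top pair. Its scalar wave is therefore a form factor of the bosonic theory, with a cut only at $s>0$. The photon waves have no left cut through NLO [2,5].

## 3 Partial waves

The relevant waves are $IJ=00,20,02,22$. For $I=0$ the strong amplitude $A$ is a symmetric matrix in the basis $(\omega\omega,hh)$, and for $I=2$ it is a single function. With $\ell=\log(s/\mu^2)$ and $L=\log(-s/\mu^2)$, the NLO result of Ref. [4] reads

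$$
A^{\rm NLO}=Ks+\Big(B(\mu)-\frac{\Gamma^2}{\pi}\,\ell-\frac{K^2}{\pi}\,L\Big)s^2 .\tag{3}
$$

The real symmetric matrix $B$ contains the NLO couplings, and $-\Gamma^2/\pi$ is the matrix called $D$ in Ref. [4]. Measuring $K$ and $\Gamma$ in units of $1/(96\pi v^2)$, one has $K_{02}=K_{22}=0$ and

$$
\begin{aligned}
K_{00}&=\begin{pmatrix}6x&3\sqrt3\,y\\3\sqrt3\,y&0\end{pmatrix},&
\Gamma^2_{00}&=\begin{pmatrix}14x^2+6y^2&\sqrt3\,y^2\\\sqrt3\,y^2&18y^2\end{pmatrix},\\
K_{20}&=-3x,&\Gamma^2_{20}&=11x^2+6y^2,\\
\Gamma^2_{22}&=\frac{4x^2+3y^2}{5},&
\Gamma^2_{02}&=\frac15\begin{pmatrix}10x^2+3y^2&2\sqrt3\,y^2\\2\sqrt3\,y^2&9y^2\end{pmatrix}.
\end{aligned}\tag{4}
$$

We take $\Gamma\ge0$ and denote its eigenvalues by $\kappa$. It is positive definite if $y\neq0$. If $y=d=e=0$, the $hh$ channel decouples, and the remaining $\Gamma$ is positive for $x\ne0$.

Whenever $\Gamma>0$, we also have

$$
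K+3\Gamma>0 .\tag{5}
$$

To see this, note first that $\Gamma^2-K^2/9>0$. In the only nontrivial case, $IJ=00$, this matrix has positive diagonal and determinant $6y^2(23x^2+2xy+7y^2)$. An eigenvector $n$ of $K+3\Gamma$ with eigenvalue $-c\le0$ would give $\|Kn\|=\|(3\Gamma+c)n\|\ge3\|\Gamma n\|$, a contradiction.

We write the production waves as $M_t\sqrt s\,X$ for $t\bar t$, as $sX$ for $\gamma\gamma$ with $J=0$, and as $X$ for $\gamma\gamma$ with $J=2$. The vector $X$ has one entry per strong channel, and it is to be matched to

$$
X=X_0+s\Big(X_1(\mu)-\frac{KX_0}{\pi}L\Big)+\dots\tag{6}
$$

- For $t\bar t$, $X_0=\big(3(1-ac_1),\,-2\sqrt3\,c_2\big)/(16\pi v^2)$, and $X_1$ contains $g_t$ and $g_t'$ [3].
- For $\gamma\gamma$ with $J=0$, $X_0$ is the NLO constant of Ref. [2]. Here $X_1$ is of two-loop order and remains free.
- For $\gamma\gamma$ with $J=2$, $X_0$ is the Born term and $X_1=0$ [2].

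We now state the dispersive problem in a disc $|s|<\Lambda^2\le\infty$. Subscripts $\pm$ denote values at $s\pm i0$. The functions $A=A^T$ and $X$ are meromorphic off the real axis, obey Schwarz reflection and continue meromorphically through each half-axis. At the origin $A=O(s)$ and $X=O(1)$. With $S=1+2iA_+$, we require

$$
SS^\dagger=1\quad(s>0),\qquad\qquad {\rm Im}\,A_+=-\Gamma^2s^2\quad(s<0),\tag{7}
$$

$$
X_+=SX_-\quad(s>0),\qquad\qquad X_+=X_-\quad(s<0).\tag{8}
$$

The first part of Eq. (8) is Watson's theorem, ${\rm Im}\,X=AX^*$.

## 4 Unitarization procedure

### 4.1 Two special functions

For ${\rm Re}\,w>0$, put $u={\rm arsinh}\,w$ and define

$$
\varphi=\frac\pi4+\frac1\pi\int_0^u\log(2\sinh u')\,du'=\frac\pi6+\frac{u^2+{\rm Li}_2(e^{-2u})}{2\pi},\tag{9}
$$

$$
p(w)=\sqrt2\,\cos\varphi,\qquad q(w)=\sqrt2\,\frac{\sin\varphi}{\cosh u}.\tag{10}
$$

These functions satisfy $p^2+(1+w^2)q^2=2$.

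**Lemma 1.** *The functions $p$ and $q$ are entire in $\log w$, and*

$$
p(e^{\pm i\pi}w)=(1+w^2)\,q(w)\pm iw\,p(w),\qquad q(e^{\pm i\pi}w)=p(w)\mp iw\,q(w).\tag{11}
$$

*Proof.* For $|w|<1$, integration by parts gives

$$
\varphi=\frac\pi4+\frac1\pi\Big[u\log 2w-\int_0^w\frac{{\rm arsinh}\,w'}{w'}\,dw'\Big].\tag{12}
$$

Both $u$ and the integral are odd analytic functions of $w$. Under $w\to e^{\pm i\pi}w$ we thus have $\varphi\to\pi/2-\varphi\mp iu$. Therefore

$$
p(e^{\pm i\pi}w)=\sqrt2\,\sin(\varphi\pm iu),\qquad q(e^{\pm i\pi}w)=\sqrt2\,\frac{\cos(\varphi\pm iu)}{\cosh u},\tag{13}
$$

which is Eq. (11) for $|w|<1$.

In $|\arg w|\le\pi/2$ the only possible singularities are $w=\pm i$. Set $u=i\pi/2+\delta$, so that $w=i\cosh\delta$ and $\cosh u=i\sinh\delta$. Since ${\rm Li}_2(-1)=-\pi^2/12$, the phase $\varphi$ vanishes at $\delta=0$, and

$$
\varphi=\frac1\pi\int_0^\delta\Big[\frac{i\pi}2+\log(2\cosh\delta')\Big]d\delta'.\tag{14}
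$$

This is odd in $\delta$. Hence $p$ and $q$ are even in $\delta$ and analytic at $w=i$. The point $w=-i$ follows by reflection. The two functions are thus analytic near the closed strip $|{\rm Im}\log w|\le\pi/2$, and Eq. (11) continues them to all adjacent strips in turn. ∎

From now on we use the branch $|\arg w|\le\pi$. Equation (12) gives

$$
p,\,q=1\mp\frac w\pi(\log2w-1)+O(w^2\log^2w).\tag{15}
$$

### 4.2 The general solution

Diagonalize $\Gamma$ by a constant rotation. We define three diagonal matrices whose entries, for each eigenvalue $\kappa>0$ and $z=\kappa s$, are

$$
A_0=-z\,\frac{q(z)}{q(-z)},\qquad \Omega_0=\frac1{q(-z)},\qquad \Sigma=\sigma(z)\equiv\frac{q(-z)-p(-z)}{2z\,q(-z)} .\tag{16}
$$

For $\kappa=0$ we take $A_0=0$, $\Omega_0=1$ and $\Sigma=-L/\pi$.

Neither $\Omega_0$ nor $\Sigma$ has a left cut. For $s<0$ and $w=-z$, Eq. (11) gives $A_{0\pm}=w\,p(w)/q(w)\mp iw^2$. So $A_0$ has exactly the required left cut.

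For $s>0$, Eq. (11) gives

$$
q(-z)_\pm=p(z)\pm izq(z),\qquad p(-z)_\pm=(1+z^2)q(z)\mp izp(z).
$$

Together with $p^2+(1+z^2)q^2=2$, this yields

$$
1+2iA_{0+}=\Omega_{0+}\Omega_{0-}^{-1},\qquad {\rm Im}\,\Sigma_+=\Omega_{0+}\Omega_{0-}\equiv\rho>0 .\tag{17}
$$

**Theorem 1.** *The solutions of Eqs. (7) and (8) are exactly*

$$
\boxed{A=A_0+\Omega\,H\,\Omega_0,\qquad X=\Omega\,r,\qquad \Omega=\Omega_0\,(1-H\Sigma)^{-1}.}\tag{18}
$$

*Here $H(s)$ is a symmetric matrix and $r(s)$ is a vector. Both are meromorphic in the whole disc, real on the real axis and analytic at the origin, with $H(0)=0$.*

*Proof.* Define $\tau=\Omega_0^{-1}(A-A_0)\Omega_0^{-1}$. The left-cut condition holds if and only if $\tau$ has no left cut. Since $\tau=O(s)$ and $\Sigma=O(L)$, the matrix

$$
H=(1+\tau\Sigma)^{-1}\tau=\tau(1+\Sigma\tau)^{-1}
$$

is well defined, symmetric and $O(s)$. The inverse relation is $\tau=(1-H\Sigma)^{-1}H$, so $H$ has a left cut if and only if $\tau$ does.

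On the right cut, Eq. (17) gives

$$
S=\Omega_{0+}(1+2i\tau_+\rho)\,\Omega_{0-}^{-1}.\tag{19}
$$

Because $S$ is symmetric, unitarity means $SS^*=1$. By Eq. (19), this is equivalent to $\tau_+-\tau_-=2i\tau_+\rho\,\tau_-$. On the other hand,

$$
H_+-H_-=(1+\tau_+\Sigma_+)^{-1}\big[\tau_+-\tau_--2i\tau_+\rho\,\tau_-\big](1+\Sigma_-\tau_-)^{-1}.
$$

Thus Eq. (7) holds if and only if $H$ has neither cut. Its isolated singularity at the origin is then removable.

Finally, $1+2i\tau_+\rho=(1-H\Sigma_+)^{-1}(1-H\Sigma_-)$, so Eq. (19) becomes $S=\Omega_+\Omega_-^{-1}$. Equation (8) therefore says that $r=\Omega^{-1}X$ has no cut. Since $\Omega\to1$ at the origin, $r$ is analytic there. ∎

The matrix $\Omega$ is a closed-form coupled-channel Omnès matrix. No commutativity between $H$ and $\Gamma$ was needed. Lemma 1 also continues $\Omega$ to the second sheet, where the resonances common to $A$ and $X$ are zeros of $\det\Omega^{-1}$.

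The unitarity argument uses only Eq. (17), so it also covers the strong $\gamma\gamma$ or $t\bar t$ rescattering left open in Ref. [1]. One appends these channels with $A_0=0$, taking $(\Omega_0,\Sigma)=(1,-L/\pi)$ for $\gamma\gamma$ and $(\sqrt s,-sL/\pi)$ for $t\bar t$. The vectors $M_tr$, $sr$ or $r$ become off-diagonal entries of $H$. The enlarged $S$ matrix is unitary to all orders in $\alpha$ and $M_t$, although it omits the new left cuts of those orders.

### 4.3 Matching to the HEFT

Let $\lambda=\log(2\Gamma\mu^2)-1$, with $\lambda=0$ on the kernel of $\Gamma$. Equation (15) gives

$$
A_0\simeq-\Gamma s-\frac{\Gamma^2s^2}{\pi}(\ell+L+2\lambda),\qquad
\Omega_0\simeq1+\frac{\Gamma s}{\pi}(L+\lambda),\qquad
\Sigma\simeq-\frac{L+\lambda}{\pi}.
$$

Insert $H=H_1s+H_2s^2+\dots$ and $r=r_0+r_1s+\dots$ into Eq. (18). The linear term of $A$ requires $H_1=K+\Gamma$. The cross terms between $K$ and $\Gamma$ then cancel, leaving

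$$
A=Ks+s^2\Big[H_2-\frac{\Gamma^2(\ell+\lambda)}{\pi}-\frac{K(L+\lambda)K}{\pi}\Big]+O(s^3L^2),
$$

$$
X=r_0+s\Big[r_1-\frac{K(L+\lambda)}{\pi}r_0\Big]+O(s^2L^2).
$$

Equations (3) and (6) are therefore reproduced if and only if

$$
H_2=\hat B\equiv B(\mu)+\frac{\Gamma^2\lambda+K\lambda K}{\pi},\qquad r_0=X_0,\qquad r_1=\hat X_1\equiv X_1(\mu)+\frac{K\lambda X_0}{\pi}.\tag{20}
$$

The $\mu$ independence of Eqs. (3) and (6) implies that of $\hat B$ and $\hat X_1$. For $\Gamma>0$ no renormalization scale remains.

The higher Taylor coefficients of $H$ and $r$ are all the freedom that the dispersion relations leave, including Castillejo–Dalitz–Dyson poles [15]. A simple choice, with one mass parameter $m$, is

$$
H=(K+\Gamma)s+\frac{\hat B\,s^2}{1-s/m^2},\qquad r=X_0+\frac{\hat X_1\,s}{1-s/m^2}.\tag{21}
$$

### 4.4 Poles on the first sheet

**Lemma 2.**

*(a) The only zeros of $q$ with $|\arg w|\le\pi$ are simple zeros $w_k>2$ on the positive axis.*

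*(b) ${\rm Im}\,\sigma(z)>0$ for ${\rm Im}\,z>0$.*

*(c) ${\rm Im}[z\sigma(z)]>0$ for ${\rm Im}\,z>0$ and $|z|\le2$. For $-2\le z<0$, one has $0<-z\sigma(z)<1/2$.*

*Proof of (a).* By reflection it suffices to take ${\rm Im}\,w\ge0$. In the first quadrant, write $u=u_1+iu_2$ with $u_1\ge0$ and $0<u_2\le\pi/2$. Equation (9) gives

$$
{\rm Im}\,\varphi=\frac1\pi\int_0^{u_2}\log|2\sinh(u_1+i\theta)|\,d\theta,\qquad \frac{\partial\,{\rm Re}\,\varphi}{\partial u_2}=-\frac{\arg\sinh u}{\pi}<0 ,\tag{22}
$$

where $|\sinh(u_1+i\theta)|^2=\sinh^2u_1+\sin^2\theta$.

If $\sinh u_1\ge1/2$, then ${\rm Im}\,\varphi>0$. If $\sinh u_1<1/2$, then ${\rm Re}\,\varphi$ lies between its value at $u_2=\pi/2$, which is nonnegative by Eq. (14), and $\varphi(u_1)\le\pi/4$. It vanishes only at $u=i\pi/2$. There the simple zero of $\varphi$ cancels against that of $\cosh u$. In both cases $q\ne0$.

In the second quadrant, use Eq. (13) with $u=u_1-iu_2$, $u_1>0$ and $0\le u_2<\pi/2$. The integrand in Eq. (22) increases with $\theta$. Its mean over $[0,\pi/2]$ is $u_1$, because $\log|1-e^{-2u}|$ averages to zero. Hence

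$$
{\rm Im}(\varphi+iu)\ge u_1-\frac{u_1u_2}{\pi}\ge\frac{u_1}{2}>0,\tag{23}
$$

and again $q\ne0$.

On the positive axis, $\varphi$ is positive. It decreases from $\pi/4$ until $w=1/2$ and then increases without bound. The zeros lie at $\varphi=k\pi$ with $k\ge1$, and $\varphi<1$ at $w=2$.

*Proof of (b).* With $w=-z$, we have $\sigma=(p/q-1)/(2w)$, and $p/q=\cosh u\cot\varphi$ for ${\rm Re}\,w\ge0$. By (a), $\sigma$ is analytic in the upper half of the $z$ plane.

The lower limit of ${\rm Im}\,\sigma$ is nonnegative at every finite boundary point. For $z>0$ this is Eq. (17), and at the origin it follows from Eq. (15). For $z<0$ the function is real, apart from poles at $-w_k$ whose residues in $z$ are negative.

Now take circles $|w|=R_k\to\infty$ with $\varphi(R_k)=(k+\frac12)\pi$. For ${\rm Re}\,w\ge0$ we have $\varphi=\pi/6+(\log2w)^2/(2\pi)+o(1)$. So ${\rm Re}\,\varphi$ stays within $\pi/8+o(1)$ of $\varphi(R_k)$, and $\cot\varphi$ is bounded. For ${\rm Re}\,w<0$, Eqs. (13) and (23) give $|p/q|\le|\cosh u|\coth(u_1/2)$, with $u_1\to\infty$.

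Thus $\sigma$ is uniformly bounded on these circles. Their harmonic measure from a fixed point tends to zero, so the minimum principle proves (b).

*Proof of (c).* By (b), $\sigma$ has a Nevanlinna representation [16],

$$
\sigma(z)=c+\int d\nu(\xi)\Big[\frac1{\xi-z}-\frac{\xi}{1+\xi^2}\Big].
$$

Here $c$ is real and $\nu\ge0$ is supported on $[0,\infty)\cup\{-w_k\}$. The bound on the circles excludes a linear term. For $|z|\le2$, the inequality $\xi/|\xi-z|^2\ge\xi/(\xi+2)^2$ holds both for $\xi\ge0$ and for $\xi<-2$. Consequently

$$
\frac{{\rm Im}[z\sigma]}{{\rm Im}\,z}=c+\int d\nu\Big[\frac{\xi}{|\xi-z|^2}-\frac{\xi}{1+\xi^2}\Big]\ \ge\ (z\sigma)'\big|_{z=-2}=\frac12\Big(\frac pq\Big)'\Big|_{w=2}.\tag{24}
$$

At $w=2$, Eq. (9) gives $u=1.443635$, $\varphi=0.864287$ and $p/q=1.908$. Then

$$
\frac{d}{du}\log\frac pq=\tanh u-\frac{2\log2w}{\pi\sin2\varphi}=0.89443-0.89364>0,
$$

which proves the first claim. Equation (24) also shows that $z\sigma$ increases on $[-2,0)$. It runs from $(1-1.908)/2>-1/2$ to $0$. ∎

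**Theorem 2.** *Let $\Gamma>0$ and $\hat B>0$, and choose $m^2>0$ such that*

$$
m^2\hat B\le K+3\Gamma .\tag{25}
$$

*Then the amplitudes given by Eqs. (18) and (21) have no first-sheet poles in $|s|\le2/\kappa_{\max}$, including the lips of the cuts.*

*Moreover, for any $H$ that is analytic with ${\rm Im}\,H\ge0$ in the upper half plane, $\Omega$ and $A$ have no nonreal first-sheet poles at all.*

By Eq. (5), condition (25) can be met for any $a$ and $b$ with $\Gamma>0$.

*Proof.* By Lemma 2(a), $A_0$, $\Omega_0$ and $\Sigma$ are finite in the disc away from the origin. It remains to invert $1-H\Sigma$.

Let ${\rm Im}\,s>0$, or let $s>0$ with $s\neq m^2$. Then ${\rm Im}(H/s)\ge0$ because $\hat B>0$, and ${\rm Im}(s\Sigma)>0$ by Lemma 2(c) or Eq. (17). Suppose that $(1-H\Sigma)n=0$ with $n\neq0$, and put $\eta=s\Sigma n$. Since $n=(H/s)\eta$,

$$
0\le\eta^\dagger\,{\rm Im}(H/s)\,\eta={\rm Im}(\eta^\dagger n)=-n^\dagger\,{\rm Im}(s\Sigma)\,n<0,
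$$

which is impossible.

At $s=m^2$, the matrix $(1-s/m^2)(1-H\Sigma)$ tends to $-m^4\hat B\Sigma_+$, which is invertible. Both $(1-s/m^2)H$ and $(1-s/m^2)r$ stay finite, so there is no pole.

For $s<0$, Eq. (25) gives $H/s\ge-2\Gamma$, and Lemma 2(c) gives $(-s\Sigma)^{-1}>2\Gamma$. Hence

$$
1-H\Sigma=\big[(-s\Sigma)^{-1}+H/s\big](-s\Sigma)
$$

is a product of two positive definite matrices, and is invertible.

The last statement follows from the same contradiction, with $\eta=\Sigma n$ and Lemma 2(b). ∎

For $|x|,|y|\le0.8$, the largest eigenvalue of $\Gamma^2$ in Eq. (4) is at most $21\times0.64$. This gives $2/\kappa_{\max}>164\,v^2$. For $y=0$ and $|x|\le1$, one finds $2/\kappa_{\max}>161\,v^2$. Both values exceed $(4\pi v)^2\simeq158\,v^2$.

Some restriction on the domain is unavoidable. For $\Lambda=\infty$ and $\Gamma\ne0$, no solution of Eq. (7) is polynomially bounded with only finitely many poles. Suppose there were one, and let $n$ be a real unit eigenvector with $\kappa>0$. The function $\chi=n^TAn+\kappa^2s^2\ell/\pi$ has no left cut, and $0\le{\rm Im}\,\chi_+\le1$ on the right cut. It therefore equals $R(s)+(s+1)C(s)$, where $R$ is rational and $C$ is the Cauchy transform of ${\rm Im}\,\chi_+/(s+1)$. On the positive axis, $C_+$ and $n^TA_+n/(s+1)$ are square integrable. Then $(\kappa^2s^2\ell/\pi-R)/(s+1)$ would be square integrable at infinity, which is impossible.

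## 5 Examples

Take $IJ=00$ with $b=a^2<1$ and $d=e=0$, so that $K=x/(16\pi v^2)$ and $\kappa^2=7K^2/18$. For $\hat B>0$, the choice $m^2=K/\hat B$ is the analogue of the IAM. It satisfies Eq. (25). It also gives $H=\kappa s+Ks/(1-s/m^2)$, to which the last part of Theorem 2 applies. With $z=\kappa s$, the amplitudes reduce to

$$
A=\frac{s\big[K(p+q)+\kappa(1-s/m^2)(p-q)\big]_{w=z}}{\Delta},\qquad X=\frac{2\big[X_0+(\hat X_1-X_0/m^2)s\big]}{\Delta},\tag{26}
$$

$$
\Delta=\Big[(1-s/m^2)(p+q)+\frac K\kappa(p-q)\Big]_{w=-z}.
$$

The formula for $X$ replaces Eq. (1). For $Km^2\ll1$, the denominator has a second-sheet zero with ${\rm Re}\,s\simeq m^2$ and ${\rm Im}\,s\simeq-Km^4$.

The benchmark of Ref. [1] has $a=0.81$, $a_4=4\times10^{-4}$ and $a_5=0$ at $\mu=3$ TeV. For $y=0$, Ref. [4] gives

$$
B=\frac{101x^2+768\pi^2(7a_4+11a_5)}{9216\pi^3v^4}.
$$

Substitution yields $K=0.113\ {\rm TeV}^{-2}$, $\kappa=0.0705\ {\rm TeV}^{-2}$, $\hat B=0.027\ {\rm TeV}^{-4}$ and $m=2.0$ TeV. There are no first-sheet poles for $\sqrt{|s|}\le5.3$ TeV, and no nonreal ones anywhere.

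The leading logarithms provide an independent test. Let $s\to0$ with $\zeta=\kappa sL/\pi$ fixed. Equation (12) gives $\varphi(-z)\to\pi/4-\zeta$, and therefore

$$
\frac{X}{X_0}\to\frac{1}{\cos\zeta+(K/\kappa)\sin\zeta}=\sum_nf_n\,(-\epsilon)^n,\qquad \epsilon=\frac{KsL}{\pi}.\tag{27}
$$

For $a=b=0$, the $t\bar t$ wave is the pion scalar form factor in the chiral limit, whose coefficients $f_n$ are known [17,18]. The table compares them with each procedure. One N/D iteration gives the denominator $1+\epsilon-7\epsilon^2/36$.

| Method | $f_1$ | $f_2$ | $f_3$ | $f_4$ |
|---|---|---|---|---|
| Field theory [17,18] | $1$ | $43/36$ | $143/108$ | $1.57$ |
| Eq. (1) | $25/18$ | $(25/18)^2$ | $(25/18)^3$ | $3.72$ |
| $Q^{(0)}+Q^{(1)}\tilde A^{\rm IAM}/A^{(0)}$ | $1$ | $25/18$ | $(25/18)^2$ | $2.68$ |
| One N/D iteration | $1$ | $43/36$ | $25/18$ | $1.62$ |
| Eq. (27) | $1$ | $43/36$ | $143/108$ | $1.49$ |

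The three earlier procedures first fail at one, two and three loops, respectively. The exact solution agrees through three loops. It departs at four, where the omitted higher-order left cut contributes. We do not claim three-loop accuracy for $b\ne a^2$.

## 6 Conclusions

We have found all amplitudes that satisfy two-body unitarity and have the one-loop left cut of the massless HEFT, in the four waves that couple to $\gamma\gamma$ or to a scalar $t\bar t$ pair. Their Omnès matrix is explicit, including $\omega\omega$–$hh$ mixing. The same formula covers $J=0$ and $J=2$, which previously required different methods.

The resulting production amplitudes match the NLO calculation, including the top counterterms, and have only a right cut. For $\hat B>0$, the family (21), subject to Eq. (25), is free of first-sheet poles in $|s|\le2/\kappa_{\max}$. Theorem 1 holds for any $\hat B$, but we have not located the poles when positivity fails.

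Given this input, the remaining model dependence lies entirely in the higher coefficients of $H$ and $r$. These must come from data or from an ultraviolet model. Extending the input itself would require masses, multiparticle channels and the two-loop left cuts, including that of the photon amplitudes.
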